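\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Reverse Riesz and Poincar\'e inequalities]{Reverse Riesz and Poincar\'e inequalities: a converse theorem and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reverse Riesz inequality $\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p$ for $1<p<2$. On a complete manifold with volume doubling and the $L^2$ Poincar\'e inequality, we prove that it holds for all exponents in $[p,2]$ if and only if the $L^p$ Poincar\'e inequality holds. This is the converse of a theorem of Auscher and Coulhon. Both properties are also equivalent to the pseudo-Poincar\'e inequalities $\|f-e^{-t\Delta}f\|_q\lesssim\sqrt t\,\|\nabla f\|_q$ for $q\in[p,2]$. In general, however, these one-time estimates do not characterize the reverse Riesz inequality. We construct a surface with bounded geometry, volume doubling and Gaussian upper bounds on which they hold for every finite exponent, while the reverse Riesz inequality fails for every $p\in(1,2)$. A variant with two-sided Gaussian bounds shows that the interval $[p,2]$ cannot be replaced by a single exponent.
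\end{abstract}

\maketitle

\section{Introduction}

Strichartz \cite{St} asked on which complete Riemannian manifolds the quantities $\|\nabla f\|_p$ and $\|\Delta^{1/2}f\|_p$ are comparable. The question involves the Riesz inequality $\|\nabla f\|_p\lesssim\|\Delta^{1/2}f\|_p$ and its reverse. For $1<p\le2$, the Riesz inequality was proved by Coulhon-Duong \cite{CD} under volume doubling and Gaussian upper bounds, and recently by Chen-Jiang-Li-Li \cite{CJLL} with no geometric assumption. By duality, the reverse inequality always holds for $p\ge2$. Geometry therefore matters in two cases: the Riesz inequality above $2$, and the reverse inequality below $2$.

\medskip

The first case is well understood on manifolds with volume doubling and the $L^2$ Poincar\'e inequality, that is, with two-sided Gaussian bounds. Auscher-Coulhon-Duong-Hofmann \cite{ACDH} showed that the range of the Riesz inequality is governed there by an estimate involving a single time, namely $\|\nabla e^{-t\Delta}\|_{p\to p}\lesssim t^{-1/2}$. Coulhon-Jiang-Koskela-Sikora \cite{CJKS} obtained this equivalence for each fixed $p>2$, together with a characterization by harmonic functions on balls.

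\medskip

Less is known in the second case. Auscher-Coulhon \cite{AC} proved that doubling and the $L^q$ Poincar\'e inequality imply the reverse inequality for $q<p<2$. Devyver-Russ \cite{DR} and He \cite{He1} treated manifolds with several ends, and \cite{He2} contains a recent account together with estimates involving a curvature scale. In the negative direction, Chen-Coulhon-Feneuil-Russ \cite{CCFR} showed that the reverse inequality fails for all $p<2$ on Vicsek manifolds, where the diffusion is slower than Gaussian; see also \cite{Fe}. To our knowledge, two basic questions have remained open. Is the range of Auscher and Coulhon the exact one on every manifold with two-sided Gaussian bounds? And is the reverse inequality governed by its own one-time consequence, the pseudo-Poincar\'e inequality, familiar from the theory of Sobolev inequalities \cite{CSC,Le}?

\medskip

In this work we answer both questions. The answer to the first one is positive: the reverse inequality always fails at the critical Poincar\'e exponent, when this exponent exceeds $1$. The main point is that under an $L^p$ pseudo-Poincar\'e inequality, an interface which functions can cross at negligible $p$-energy has codimension strictly larger than $p$. We prove this by averaging regularizations over many scales, a device which comes from the self-improvement arguments of Keith-Zhong \cite{KZ}.

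The answer to the second question is negative. Our examples consist of many copies of the plane, glued at all scales in the manner of Laakso \cite{La}. At each scale we glue both along segments and along thin Cantor sets. It is known that thin gluing sets restrict the range of Poincar\'e inequalities (see \cite{HeK}, and \cite{Sch} for related constructions), and that thin sets support Hardy inequalities (see \cite{KoZ}). Here a Hardy inequality makes each scale harmless when taken alone. The reverse inequality fails through the accumulation of many independent scales.

\subsection{The setting}

Throughout, $M$ is a complete, connected, non-compact Riemannian manifold, with distance $d$, measure $\mu$, non-negative Laplacian $\Delta$ and heat kernel $p_t$. We write $V(x,r)=\mu(B(x,r))$ and $f_E=\fint_Ef\,d\mu$. The ball with the same centre as $B$ and $\lambda$ times its radius is $\lambda B$. Functions are real-valued, and $\Lip_c$ is the space of compactly supported Lipschitz functions.

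We consider volume doubling, the Poincar\'e inequality on balls $B$ of radius $r$ for locally Lipschitz $f$, and the Gaussian upper bound:
\begin{gather}
V(x,2r)\lesssim V(x,r),\tag{$V\!D$}\label{VD}\\
\int_B|f-f_B|^p\,d\mu\lesssim r^p\int_B|\nabla f|^p\,d\mu,\tag{$P_p$}\\
p_t(x,y)\lesssim V(x,\sqrt t)^{-1}e^{-c\,d(x,y)^2/t}.\tag{$U\!E$}\label{UE}
\end{gather}
The reverse Riesz inequality and the pseudo-Poincar\'e inequality are
\begin{gather}
\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p,\tag{$RR_p$}\\
\|f-e^{-t\Delta}f\|_p\lesssim\sqrt t\,\|\nabla f\|_p,\qquad t>0,\tag{$PP_p$}
\end{gather}
for $f\in C_c^\infty(M)$. Both extend to $\Lip_c$ by approximation in $W^{1,2}\cap W^{1,p}$. On every manifold, $(RR_p)$ implies $(PP_p)$; see Lemma \ref{lem:easy}.

\subsection{Results}

Our first result is the converse of the theorem of Auscher and Coulhon.

\begin{theorem}\label{thm:A}
Assume \eqref{VD} and $(P_2)$. For $p\in(1,2)$, the following are equivalent:
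\begin{itemize}
\item[(i)] $(P_p)$ holds;
\item[(ii)] $(RR_q)$ holds for every $q\in[p,2]$;
\item[(iii)] $(PP_q)$ holds for every $q\in[p,2]$.
\end{itemize}
More precisely, if the exponent
$$p_*:=\inf\{q\ge1:\ (P_q)\text{ holds}\}$$
is larger than $1$, then both $(PP_{p_*})$ and $(RR_{p_*})$ fail.
\end{theorem}

The second result shows that the implication from (iii) to (ii) needs both the assumption $(P_2)$ and the whole interval of exponents.

\begin{theorem}\label{thm:B}
For every $s\in(1,2]$ there is a complete surface $M_s$ with bounded geometry, satisfying $V(x,r)\simeq\max(r^2,r^3)$ and \eqref{UE}, such that:
\begin{itemize}
\item[(a)] $(PP_p)$ holds for every $p\in[1,s)$;
\item[(b)] if $s<2$, then $(P_q)$ holds for every $q>s$;
\item[(c)] for every $p\in(1,s)$, $(RR_p)$ fails, and so does the weak-type inequality $\|\Delta^{1/2}f\|_{p,\infty}\lesssim\|\nabla f\|_p$.
\end{itemize}
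\end{theorem}

\begin{rem}
On $M_2$, the inequality $(PP_p)$ holds for all $p\in[1,\infty)$, since $(RR_p)$ holds for $p\ge2$. Yet $(RR_p)$ fails for all $p\in(1,2)$.
\end{rem}

\begin{rem}
For $s<2$, the surface $M_s$ satisfies \eqref{VD} and $(P_2)$. Items (b) and (c), combined with Theorem \ref{thm:A}, give $p_*=s$. Hence on $M_s$, the inequality $(PP_p)$ holds if and only if $p\neq s$, whereas $(RR_p)$ holds if and only if $p>s$.
\end{rem}

\begin{rem}
The implication from (ii) to (i) also needs $(P_2)$. The connected sum of two copies of $\R^n$ satisfies $(RR_p)$ for all $p\in(1,\infty)$, but not $(P_2)$; see \cite{DR}.
\end{rem}

\section{Preliminaries on Poincar\'e inequalities and the heat semigroup}

\subsection{Known results}\label{subsec:known}

We shall use the following theorems.
\begin{itemize}
\item[(K1)] Under \eqref{VD}, the inequality $(P_p)$ is equivalent to its weak form
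$$\fint_B|f-f_B|\,d\mu\lesssim r\Big(\fint_{\lambda B}|\nabla f|^p\,d\mu\Big)^{1/p},$$
for any fixed $\lambda\geq1$ \cite{HK}. In particular, $(P_p)$ implies $(P_q)$ for $q>p$.
\item[(K2)] \eqref{VD} and $(P_2)$ imply $p_{r^2}(x,y)\gtrsim V(x,r)^{-1}$ for $d(x,y)<r$ \cite{G1,SC}.
\item[(K3)] \eqref{VD} and $(P_p)$ with $p>1$ imply $(P_q)$ for some $q<p$ \cite{KZ}.
\item[(K4)] \eqref{VD} and $(P_q)$ with $1\le q<2$ imply $(RR_p)$ for $q<p\le2$ \cite[Theorem 0.7]{AC}.
\item[(K5)] Suppose that for some $\alpha>0$, every open set $\Omega\subset B(x,R)$ and every $f\in\Lip_c$ supported in $\Omega$ satisfy
$$\|f\|_2\lesssim R\,\big(\mu(\Omega)/V(x,R)\big)^{\alpha}\,\|\nabla f\|_2.$$
Then \eqref{UE} holds \cite{G2}.
\end{itemize}
We also recall that a manifold with bounded geometry satisfies $e^{-t\Delta}1=1$, and satisfies $(P_p)$ on balls of radius at most $2$ for every $p\geq 1$.

\subsection{Semigroup estimates}

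\begin{lemma}\label{lem:easy}
$(RR_p)$ implies $(PP_p)$.
\end{lemma}

\begin{proof}
Let $k_t(\tau)=\tau^{-1/2}-(\tau-t)^{-1/2}\one_{\{\tau>t\}}$. The spectral theorem gives
$$f-e^{-t\Delta}f=\pi^{-1/2}\int_0^\infty k_t(\tau)\,e^{-\tau\Delta}\Delta^{1/2}f\,d\tau.$$
The semigroup is contractive on $L^p$, and $\int_0^\infty|k_t|\,d\tau=4\sqrt t$.
\end{proof}

\begin{lemma}\label{lem:twopoint}
Assume \eqref{VD}, $(P_2)$ and $(PP_p)$ for some $p\in(1,2)$. Then for all $r>0$ and all $f\in\Lip_c$ with $|f|\le1$,
\begin{equation}\label{eq:twopoint}
\int_M\fint_{B(x,r)}|f(x)-f(y)|^2\,d\mu(y)\,d\mu(x)\lesssim r^p\|\nabla f\|_p^p.
\end{equation}
\end{lemma}

\begin{proof}
Since $|f-e^{-t\Delta}f|\le2$, we have $\|f-e^{-t\Delta}f\|_2^2\lesssim t^{p/2}\|\nabla f\|_p^p$. For $\lambda>0$,
$$1-e^{-\lambda}\le\min(1,\lambda)\lesssim\sum_{i\ge0}2^{-i}\big(1-e^{-2^i\lambda}\big)^2,$$
as one sees by keeping the first $i$ with $2^i\lambda\ge1$. By the spectral theorem, and because $p<2$,
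$$\langle f-e^{-t\Delta}f,f\rangle\lesssim\sum_{i\ge0}2^{-i}(2^it)^{p/2}\|\nabla f\|_p^p\lesssim t^{p/2}\|\nabla f\|_p^p.$$
The left-hand side is at least $\frac12\iint p_t(x,y)|f(x)-f(y)|^2\,d\mu\,d\mu$. We take $t=r^2$ and use (K2).
\end{proof}

\section{Examples and applications}

\subsection{Consequences of Theorem \ref{thm:A}}

\begin{coro}
Assume \eqref{VD} and $(P_2)$.
\begin{itemize}
\item[(a)] $(RR_p)$ holds for all $p\in(1,2)$ if and only if $(P_p)$ holds for all $p>1$.
\item[(b)] If $\nabla\Delta^{-1/2}$ is bounded on $L^p$ for some $p\in(2,\infty)$, then $(P_{p'})$ holds.
\end{itemize}
\end{coro}

\begin{proof}
Item (a) is immediate from Theorem \ref{thm:A}. For (b), interpolation and duality \cite[Proposition 2.1]{CD2} give $(RR_q)$ for all $q\in[p',2]$.
\end{proof}

\subsection{The surfaces $M_s$}\label{subsec:surfaces}

Fix $s\in(1,2]$. For integers $j\ge0$, set
$$N(j)=\lfloor(2-s)j\rfloor\quad\text{if }s<2,\qquad N(j)=\lfloor j^{2/3}\rfloor\quad\text{if }s=2.$$
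The increments of $N$ are $0$ or $1$. We call $j\ge1$ \emph{free} if $N(j)=N(j-1)+1$. For every $\eps>0$,
\begin{equation}\label{eq:N}
N(j+m)-N(j)\le(2-s+\eps)m+C_\eps,\qquad j,m\ge0.
\end{equation}
Moreover,
\begin{equation}\label{eq:Lambda}
1\le\Lambda_J:=\sum_{m\ge0}2^{-(N(J+m)-N(J))/2}=o(N(J))\qquad\text{as }J\to\infty.
\end{equation}
Indeed, $\Lambda_J$ is bounded if $s<2$. If $s=2$, the inequality $(J+m)^{2/3}-J^{2/3}\ge\frac12\min(mJ^{-1/3},m^{2/3})$ gives $\Lambda_J\lesssim J^{1/3}$.

\subsubsection*{The gluing sets}
For $k\ge0$, consider the discrete Cantor set
$$C_k=\Big\{\sum_{1\le j\le k,\ j\text{ free}}b_j2^{k-j}:\ b_j\in\{0,1\}\Big\}\subset[0,2^k),$$
and the following subsets of $\Z^2$:
\begin{align*}
F_k&=(2^k+2^{k+1}\Z)\times(C_k+2^{k+2}\Z),\\
W_k&=(2^k+2^{k+1}\Z)\times(\{2\cdot2^k,\dots,3\cdot2^k-1\}+2^{k+2}\Z).
\end{align*}
Note that $\dist(F_k,W_k)>2^k$. The points of $Z_k=F_k\cup W_k$ are said to have \emph{colour} $k$. Their first coordinate is an odd multiple of $2^k$, so a point has at most one colour.

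Let $\calD_i$ be the family of dyadic squares $2^ia+\{0,\dots,2^i-1\}^2$, $a\in\Z^2$. For $Q\in\calD_i$, let $3Q$ and $5Q$ be the concentric unions of $9$ and $25$ squares of $\calD_i$. The following facts are read off the binary expansions.
\begin{itemize}
\item[(D1)] A square $Q\in\calD_i$ meets $Z_k$ for at most one $k\ge i$, and it does so in its left column.
\item[(D2)] If $Q\in\calD_i$ meets $W_k$ with $k\ge i$, its whole left column lies in $W_k$. Every square of $\calD_{k+2}$ meets $W_k$.
\item[(D3)] If $Q\in\calD_i$ meets $F_k$ with $k\ge i$, then for $0\le l\le i$, exactly $2^{N(k-l)-N(k-i)}$ of its subsquares in $\calD_l$ meet $F_k$.
\end{itemize}

\subsubsection*{The surface}
Let $G=\bigoplus_{k\ge0}\Z/2\Z$, with basis $(e_k)_{k\ge0}$, and let $G_m$ be the span of $e_0,\dots,e_{m-1}$. Let $\Sigma$ be the plane with the open disc of radius $1/8$ removed around each coloured point $z$. On the annulus $1/8\le|x-z|\le1/4$ we use the metric $\sigma(|x-z|)^2dx^2$, and elsewhere the Euclidean one. Here $\sigma$ is a fixed smooth positive function, with $\sigma(\rho)=1/(8\rho)$ near $1/8$ and $\sigma(\rho)=1$ near $1/4$. Thus $\Sigma$ is a flat cylinder near each boundary circle.

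We define $M_s$ as the quotient of $\Sigma\times G$ in which $(x,\omega)$ is identified with $(x,\omega+e_k)$ whenever $x$ lies on a circle of colour $k$. This is a smooth, complete, connected surface with bounded geometry. The maps
$$\tau_k(x,\omega)=(x,\omega+e_k)$$
are isometries, and $\tau_k$ fixes the circles of colour $k$ pointwise.

\subsubsection*{The graph}
Let $X$ be the graph with vertex set $\Z^2\times G$ in which $(z,\omega)$ is joined to $(z',\omega)$ when $|z-z'|=1$, and to $(z,\omega+e_k)$ when $z\in Z_k$. On $X$ and on $\Z^2$, we write $|\nabla\phi|(a)$ for the maximum of $|\phi(a)-\phi(b)|$ over the neighbours $b$ of $a$, and we use the counting measure.

To $a=(z,\omega)$ we attach the cell $T_a=\big((z+[-\frac12,\frac12]^2)\cap\Sigma\big)\times\{\omega\}$. Then $1+d(x,y)\simeq1+d_X(a,b)$ for $x\in T_a$ and $y\in T_b$. Let $T_a^0$ be the part of $T_a$ where $|x-z|\ge1/4$, and let $T_a^*$ be the union of the cells $T_b$ with $d_X(a,b)\le1$. For a locally Lipschitz function $f$ on $M_s$, set $\bar f(a)=f_{T_a^0}$. The sets $T_a^*$ are connected Lipschitz domains of finitely many isometry types. The Poincar\'e inequality on these domains gives
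\begin{equation}\label{eq:disc}
\int_{T_a}|f-\bar f(a)|^p\,d\mu+|\nabla\bar f|(a)^p\lesssim\int_{T_a^*}|\nabla f|^p\,d\mu,\qquad1\le p<\infty.
\end{equation}
Likewise, if $z$ is coloured and $f$ equals a constant $c$ on the circle of $T_a$, then
\begin{equation}\label{eq:circle}
|\bar f(a)-c|^2\lesssim\int_{T_a}|\nabla f|^2\,d\mu.
\end{equation}

\subsubsection*{Balls}
For $Q\in\calD_m$, let $K(Q)$ be the set of colours $k\ge m$ which occur in $3Q$. It has at most three elements, since only three abscissae of $3Q$ are multiples of $2^m$. Let $H_Q$ be the span of $G_m$ and the $e_k$ with $k\in K(Q)$. For $\omega\in G$, set
$$S(Q,\omega)=3Q\times(\omega+H_Q),\qquad S^*(Q,\omega)=5Q\times(\omega+H_Q).$$

\begin{lemma}\label{lem:balls}
Let $Q\in\calD_m$. The set $S(Q,\omega)$ contains every vertex within distance $2^m$ of $Q\times(\omega+H_Q)$. The set $S^*(Q,\omega)$ has diameter $\lesssim2^m$. Both have cardinality $\simeq8^m$. Consequently, $V(x,r)\simeq\max(r^2,r^3)$ on $M_s$.
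\end{lemma}

\begin{proof}
A path of length at most $2^m$ starting above $Q$ stays above $3Q$. It can therefore only use colours $k<m$ or $k\in K(Q)$. This proves the first claim.

Every point of $\Z^2$ is within distance $\lesssim2^k$ of $Z_k$, so $d_X((z,\omega),(z,\omega+e_k))\lesssim2^k$. If $z\in5Q$ and $k\in K(Q)$, this distance is $\lesssim2^m$. Summing over $k<m$ and $k\in K(Q)$ gives the bound on the diameter. The cardinalities are clear. The volume estimate follows for $r\ge1$, and bounded geometry gives it for $r\le1$.
\end{proof}

\section{Decay of interfaces}\label{sec:decay}

In this section and the next, $M$ satisfies \eqref{VD} and \eqref{eq:twopoint} for some fixed $p\in(1,2)$. These assumptions, as well as $(P_q)$, are unchanged if $d$ and $\mu$ are multiplied by constants. When working with a given ball $B$, we may therefore assume that it has radius $1$ and measure $1$.

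\subsection{Regularization}

For $i\ge0$, set
$$A_if(x)=\frac{\int(2^{-i}-d(x,y))_+\,f(y)\,d\mu(y)}{\int(2^{-i}-d(x,y))_+\,d\mu(y)}.$$
The denominator is comparable to $2^{-i}V(x,2^{-i})$. So if $0\le f\le1$, then $0\le A_if\le1$ and $|\nabla A_if|\lesssim2^i$. Jensen's inequality and \eqref{eq:twopoint} give
\begin{equation}\label{eq:A}
\|f-A_if\|_2^2\lesssim2^{-ip}\|\nabla f\|_p^p,\qquad f\in\Lip_c,\ |f|\le1.
\end{equation}

Let $u:M\to[0,1]$ be locally Lipschitz. We define its \emph{interface} and its regularization at scale $2^{-i}$ by
$$I_i=\{\tfrac13\le A_iu\le\tfrac23\},\qquad u_i=\min\big(1,(3A_iu-1)_+\big).$$
Then
\begin{equation}\label{eq:gradui}
|\nabla u_i|\lesssim2^i\one_{I_i}.
\end{equation}
We are interested in functions which are nearly $\{0,1\}$-valued and have little energy. This is measured by
$$\eta=\int_{5B}|\nabla u|^p\,d\mu+\mu\big(5B\cap\{0<u<1\}\big).$$

\subsection{The decay estimate}

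\begin{proposition}\label{prop:decay}
There is $\delta>0$, depending only on $p$ and the constants in \eqref{VD} and \eqref{eq:twopoint}, such that for all $j\ge0$,
\begin{align}
\mu\big(3B\cap\{u\ne u_j\}\big)&\lesssim2^{-jp}+\eta,\label{eq:close}\\
\mu(B\cap I_j)&\lesssim2^{-j(p+\delta)}+\eta.\label{eq:decay}
\end{align}
The implicit constants do not depend on $B$, $u$ or $j$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} Proof of \eqref{eq:close}.

If $u(x)\in\{0,1\}$ and $u_j(x)\ne u(x)$, then $|u(x)-A_ju(x)|>1/3$. Let $0\le\chi\le1$ be $1$-Lipschitz, equal to $1$ on $4B$ and to $0$ outside $5B$. On $3B$ we have $u-A_ju=\chi u-A_j(\chi u)$, and $\|\nabla(\chi u)\|_p^p\lesssim1+\eta$. Chebyshev's inequality and \eqref{eq:A} give \eqref{eq:close}.

\medskip
\noindent\textbf{Step 2:} A recursive inequality.

Let $B_j=(1+2^{1-j/2})B$. These balls decrease with $j$, and $B\subset B_j\subset3B$. Set
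$$m_j=2^{jp}\mu(I_j\cap B_j).$$
Let $L\ge3$ be an integer to be chosen, and let $j\ge L$. In this step, implicit constants are independent of $L$. The radii of $B_{j-1}$ and $B_j$ differ by at least $2^{-j}+\frac13 2^{-j/2}$. So there is a Lipschitz function $0\le\chi_j\le1$, equal to $1$ on the $2^{-j}$-neighbourhood of $B_j$ and to $0$ outside $B_{j-1}$, with $|\nabla\chi_j|\lesssim2^{j/2}$. Define
$$v=\frac1L\sum_{i=j-L}^{j-1}u_i,\qquad w=\chi_j(u-v).$$
Then $w\in\Lip_c$ and $|w|\le1$. A sum of distinct powers of $2$ is at most twice its largest term. Hence \eqref{eq:gradui} gives
\begin{equation}\label{eq:gradv}
|\nabla v|\lesssim\frac1L\max_{j-L\le i<j}2^i\one_{I_i}.
\end{equation}
It follows that $\int_{B_{j-1}}|\nabla v|^p\,d\mu\lesssim L^{-p}\sum_{i=j-L}^{j-1}m_i$. By convexity and \eqref{eq:close}, we also have $\int_{3B}|u-v|^p\,d\mu\lesssim2^{-(j-L)p}+\eta$. Therefore
\begin{equation}\label{eq:gradw}
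\|\nabla w\|_p^p\lesssim L^{1-p}\max_{j-L\le i<j}m_i+2^{jp/2}\big(2^{-(j-L)p}+\eta\big).
\end{equation}

On the other hand, \eqref{eq:gradv} shows that $|v-A_jv|\lesssim1/L$. We require $L$ to be so large that $|v-A_jv|\le1/6$. Let $x\in I_j\cap B_j$ with $u(x)\in\{0,1\}$. Then $|u(x)-A_ju(x)|\ge1/3$, and $\chi_j=1$ on $B(x,2^{-j})$. Thus $|w(x)-A_jw(x)|\ge1/6$. By \eqref{eq:A},
$$\mu(I_j\cap B_j)\le\eta+36\,\|w-A_jw\|_2^2\lesssim\eta+2^{-jp}\|\nabla w\|_p^p.$$
Together with \eqref{eq:gradw}, this gives a constant $C_1$, independent of $L$, such that
\begin{equation}\label{eq:rec}
m_j\le C_1L^{1-p}\max_{j-L\le i<j}m_i+C_12^{Lp}\big(2^{-jp/2}+2^{jp}\eta\big),\qquad j\ge L.
\end{equation}

\medskip
\noindent\textbf{Step 3:} Iteration.

Since $p>1$, we can fix $L$ such that in addition $C_1L^{1-p}\le1/4$. Let $\delta=1/L$, so that $\delta\le p/2$. We claim that
$$m_j\le C_2\big(2^{-j\delta}+2^{jp}\eta\big),\qquad j\ge0.$$
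As $m_j\le2^{jp}\mu(3B)$, this holds for $j<L$ if $C_2$ is large. We also take $C_2\ge2C_12^{Lp}$. Suppose that the claim holds for all indices below some $j\geq L$. Since $2^{L\delta}=2$, each of the two terms on the right of \eqref{eq:rec} is then at most $\frac12C_2(2^{-j\delta}+2^{jp}\eta)$. This proves the claim, and \eqref{eq:decay} follows.
\end{proof}

\section{From pseudo-Poincar\'e to Poincar\'e inequalities}

\begin{proposition}\label{prop:P}
Let $\delta$ be as in Proposition \ref{prop:decay}. If $(P_q)$ holds for some $q\in(p,p+\delta)$, then $(P_p)$ holds.
\end{proposition}

\begin{proof}
\textbf{Step 1:} Separation of two large sets.

Let $\kappa\in(0,1/2]$, let $B$ be a ball of radius $r$, and let $f$ be locally Lipschitz. Suppose that $a<b$, and that $B\cap\{f\le a\}$ and $B\cap\{f\ge b\}$ both have measure at least $\kappa\mu(B)$. We claim that
\begin{equation}\label{eq:twosets}
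b-a\le C_\kappa\,r\Big(\fint_{5B}|\nabla f|^p\,d\mu\Big)^{1/p}.
\end{equation}
We may assume that $r=\mu(B)=1$, $a=0$ and $b=1$. Given an integer $n\geq1$, choose $l\in\{0,\dots,n-1\}$ such that $\mu(5B\cap\{l<nf<l+1\})\le\mu(5B)/n$. We apply Section \ref{sec:decay} to $u=\min(1,(nf-l)_+)$, for which
\begin{equation}\label{eq:eta}
\eta\le n^p\int_{5B}|\nabla f|^p\,d\mu+\frac{\mu(5B)}n.
\end{equation}
The function $u$ takes each of the values $0$ and $1$ on a subset of $B$ of measure at least $\kappa$. So $\int_B|u-c|\,d\mu\ge\kappa$ for every constant $c$. Using $(P_q)$, \eqref{eq:gradui} and Proposition \ref{prop:decay}, we obtain
\begin{align*}
\kappa&\le\int_B|u-u_j|\,d\mu+\int_B|u_j-(u_j)_B|\,d\mu\\
&\lesssim2^{-jp}+\eta+\big(2^{jq}\mu(B\cap I_j)\big)^{1/q}\\
&\lesssim2^{-jp}+2^{-j(p+\delta-q)/q}+\eta+2^j\eta^{1/q}.
\end{align*}
Fix $j$ so large that the first two terms contribute at most $\kappa/2$. Then $\eta\ge\eta_0$, where $\eta_0>0$ does not depend on $n$, $f$ or $B$. Now fix $n$, depending only on $\eta_0$ and the doubling constant, such that $\mu(5B)/n\le\eta_0/2$. By \eqref{eq:eta}, we get $\int_{5B}|\nabla f|^p\,d\mu\ge\eta_0/(2n^p)$. This proves \eqref{eq:twosets}.

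\medskip
\noindent\textbf{Step 2:} Chaining.

Let $m(B)$ denote a median of $f$ on $B$. If $B'\subset B$ and the radius of $B'$ is half the radius $r$ of $B$, then \eqref{eq:twosets} and doubling give
$$|m(B')-m(B)|\lesssim r\Big(\fint_{5B}|\nabla f|^p\,d\mu\Big)^{1/p}.$$
Now let $B$ have radius $r$ and let $x\in B$. We apply this estimate to the pair $B\subset B(x,2r)$, and to consecutive balls of the sequence $B(x,2^{1-k}r)$, $k\ge0$. Their medians tend to $f(x)$. With $\mathcal M$ the Hardy-Littlewood maximal operator, we obtain
$$|f(x)-m(B)|\lesssim r\,\mathcal M\big(\one_{11B}|\nabla f|^p\big)(x)^{1/p}.$$
Since $1/p<1$, Kolmogorov's inequality yields
$$\fint_B|f-m(B)|\,d\mu\lesssim r\Big(\fint_{11B}|\nabla f|^p\,d\mu\Big)^{1/p}.$$
By (K1), $(P_p)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By (K1) and (K3), we have $p_*<2$, and for $q>1$ the inequality $(P_q)$ holds if and only if $q>p_*$. Suppose that $p_*>1$ and that $(PP_{p_*})$ holds. Lemma \ref{lem:twopoint} and Proposition \ref{prop:P} then give $(P_{p_*})$, a contradiction. So $(PP_{p_*})$ fails, and by Lemma \ref{lem:easy} so does $(RR_{p_*})$.

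If (i) holds, then $p>p_*$, and (ii) follows from (K4). Lemma \ref{lem:easy} shows that (ii) implies (iii). If (i) fails, then $p_*\in[p,2)$, and we have just seen that (iii) fails at $q=p_*$.
\end{proof}

\section{Poincar\'e-type inequalities on the surfaces}

We return to the notation of Subsection \ref{subsec:surfaces}, and prove the positive statements of Theorem \ref{thm:B}.

\subsection{Estimates on the lattice}

On a square $R\subset\Z^2$ of side $r$, we have the discrete Poincar\'e inequality
\begin{equation}\label{eq:PZ}
\|\psi-\psi_R\|_{\ell^p(R)}\lesssim r\|\nabla\psi\|_{\ell^p(R)},\qquad1\le p<\infty.
\end{equation}
If $R'\subset R$ is a square of comparable side, it follows that
\begin{align}
|\psi_{R'}-\psi_R|&\lesssim r^{1-2/p}\|\nabla\psi\|_{\ell^p(R)},\label{eq:child}\\
\|\psi\|_{\ell^p(R)}&\lesssim\|\psi\|_{\ell^p(R')}+r\|\nabla\psi\|_{\ell^p(R)}.\label{eq:enlarge}
\end{align}

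\begin{lemma}\label{lem:trace}
Let $Q\in\calD_i$ meet $F_k$, where $k\ge i$, and let $n_l=2^{N(k-l)-N(k-i)}$. Then
$$|\psi_Q-\psi_{Q\cap F_k}|\lesssim\sum_{l=1}^i2^{l(1-2/p)}n_l^{-1/p}\,\|\nabla\psi\|_{\ell^p(Q)}.$$
\end{lemma}

\begin{proof}
Let $a_l$ be the average of $\psi_R$ over the $n_l$ subsquares $R\in\calD_l$ of $Q$ which meet $F_k$. Then $a_i=\psi_Q$ and $a_0=\psi_{Q\cap F_k}$. By (D3), for fixed $l$ all these $R$ have the same number of children meeting $F_k$. So \eqref{eq:child} and H\"older's inequality give
$$|a_l-a_{l-1}|\lesssim\frac{2^{l(1-2/p)}}{n_l}\sum_R\|\nabla\psi\|_{\ell^p(R)}\le2^{l(1-2/p)}n_l^{-1/p}\|\nabla\psi\|_{\ell^p(Q)}.$$
It remains to sum over $l$.
\end{proof}

\subsection{Differences between sheets}

Let $\phi$ be a function on $X$, and write $\partial_k\phi(z,\omega)=\phi(z,\omega+e_k)-\phi(z,\omega)$. For fixed $k$ and $\omega$, consider the functions on $\Z^2$ given by
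$$\psi=\partial_k\phi(\cdot,\omega),\qquad g=|\nabla\phi|(\cdot,\omega)+|\nabla\phi|(\cdot,\omega+e_k).$$
They satisfy $|\nabla\psi|\le g$ everywhere, and $|\psi|\le g$ on $Z_k$.

\begin{lemma}\label{lem:local}
Let $1\le p<\infty$ and $Q\in\calD_i$. The estimate
$$\|\psi\|_{\ell^p(Q)}\lesssim2^i\|g\|_{\ell^p(Q)}$$
holds in each of the following cases:
\begin{itemize}
\item[(1)] $i\le k$ and $Q$ meets $W_k$;
\item[(2)] $i=k+2$;
\item[(3)] $i\le k$, $Q$ meets $F_k$, $s<2$ and $p>s$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (1), each row of $Q$ starts at a point of $Z_k$. So $|\psi(z)|$ is at most twice the sum of $g$ over the row of $z$, and H\"older's inequality applies. Case (2) follows from case (1), (D2) and \eqref{eq:enlarge}.

In case (3), we have $n_l\gtrsim2^{(2-s)(i-l)}$ and $|\psi_{Q\cap F_k}|\le n_0^{-1/p}\|g\|_{\ell^p(Q)}$. Lemma \ref{lem:trace} then gives
$$|\psi_Q|\lesssim2^{i(1-2/p)}\sum_{l=0}^i2^{-(i-l)(p-s)/p}\,\|g\|_{\ell^p(Q)}\lesssim2^{i(1-2/p)}\|g\|_{\ell^p(Q)}.$$
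We conclude with \eqref{eq:PZ}.
\end{proof}

For $p<s$, the local estimate in case (3) is replaced by a Hardy inequality. Let $\Omega_{k,i}$ be the union of the squares of $\calD_i$ which meet $Z_k$.

\begin{lemma}\label{lem:hardy}
For $1\le p<s$ and $m\ge0$,
$$\sum_{k\ge m}\|\partial_k\phi\|^p_{\ell^p(\Omega_{k,m}\times G)}\lesssim2^{mp}\|\nabla\phi\|^p_{\ell^p(X)}.$$
\end{lemma}

\begin{proof}
Fix $k\ge m$ and $\omega$. Let $Q\in\calD_m$ meet $F_k$, and let $Q^i\in\calD_i$ be its ancestors. We compare the means of $\psi$ on successive ancestors by \eqref{eq:child}, and estimate the mean on $Q^{k+2}$ by Lemma \ref{lem:local}(2). With \eqref{eq:PZ}, this gives
$$\|\psi\|_{\ell^p(Q)}\lesssim2^m\sum_{i=m}^{k+2}2^{-(i-m)(2/p-1)}\|g\|_{\ell^p(Q^i)}.$$
Take $\eps=(s-p)/2$. By (D3) and \eqref{eq:N}, the number of such squares $Q$ with a given ancestor $Q^i$ is $\lesssim2^{(2-s+\eps)(i-m)}$. We take the $\ell^p$ norm over $Q$, and add the squares meeting $W_k$ by means of Lemma \ref{lem:local}(1). Since $(2-p)-(2-s+\eps)=\eps$, we obtain
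$$\|\psi\|_{\ell^p(\Omega_{k,m})}\lesssim2^m\sum_{i=m}^{k+2}2^{-(i-m)\eps/p}\|g\|_{\ell^p(\Omega_{k,i})}.$$
Now take the $\ell^p$ norm over $\omega\in G$ and $k\ge m$. By Minkowski's inequality, the result is at most a constant times
$$2^m\sum_{i\ge m}2^{-(i-m)\eps/p}\Big(\sum_{k\ge i-2}\|\nabla\phi\|^p_{\ell^p(\Omega_{k,i}\times G)}\Big)^{1/p}.$$
For fixed $i$, (D1) shows that a point lies in $\Omega_{k,i}$ for at most three values of $k\ge i-2$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:block}
Let $1\le p<\infty$, $Q\in\calD_m$, $S=S(Q,\omega)$ and $S^*=S^*(Q,\omega)$. For each $k\in K(Q)$, choose a square $Q_k\in\calD_m$ in $3Q$ which meets $Z_k$. Then
$$\|\phi-\phi_S\|_{\ell^p(S)}\lesssim2^m\|\nabla\phi\|_{\ell^p(S^*)}+\sum_{k\in K(Q)}\|\partial_k\phi\|_{\ell^p(Q_k\times(\omega+H_Q))}.$$
\end{lemma}

\begin{proof}
The mean over $S$ is the composition of the mean over $z\in3Q$ with the means over the coordinates $\omega_k$, for $k<m$ and $k\in K(Q)$. Each of these is a contraction on $\ell^p(S)$. Telescoping and using \eqref{eq:PZ}, we get
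$$\|\phi-\phi_S\|_{\ell^p(S)}\lesssim2^m\|\nabla\phi\|_{\ell^p(S)}+\sum_{k<m}\|\partial_k\phi\|_{\ell^p(S)}+\sum_{k\in K(Q)}\|\partial_k\phi\|_{\ell^p(S)}.$$
For $k<m$, the squares of $\calD_{k+2}$ which meet $3Q$ lie in $5Q$. So Lemma \ref{lem:local}(2) gives $\|\partial_k\phi\|_{\ell^p(S)}\lesssim2^k\|\nabla\phi\|_{\ell^p(S^*)}$, and we sum over $k<m$. For $k\in K(Q)$, we apply \eqref{eq:enlarge} to $Q_k\subset3Q$.
\end{proof}

\subsection{Passing to the surface}

\begin{proposition}\label{prop:metric}
For $1\le p<s$, $r>0$ and $f\in\Lip_c(M_s)$,
\begin{equation}\label{eq:metric}
\int_{M_s}\fint_{B(x,r)}|f(x)-f(y)|^p\,d\mu(y)\,d\mu(x)\lesssim r^p\|\nabla f\|_p^p.
\end{equation}
\end{proposition}

\begin{proof}
For $r\le1$, cover $M_s$ by balls of radius $r$ whose doubles have bounded overlap, and use the local Poincar\'e inequality on the doubles.

For $r\ge1$, choose $2^m\simeq r$ such that $d_X(a,b)\le2^m$ whenever $T_a$ and $T_b$ are within distance $r$. Let $\phi=\bar f$. By \eqref{eq:disc} and Lemma \ref{lem:balls}, the left-hand side of \eqref{eq:metric} is at most a constant times
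$$\|\nabla f\|_p^p+8^{-m}\sum_{d_X(a,b)\le2^m}|\phi(a)-\phi(b)|^p.$$
The sets $Q\times(\omega+H_Q)$, for $Q\in\calD_m$ and $\omega\in G/H_Q$, partition $X$. Lemmas \ref{lem:balls}, \ref{lem:block} and \ref{lem:hardy} therefore give
\begin{align*}
8^{-m}\sum_{d_X(a,b)\le2^m}|\phi(a)-\phi(b)|^p&\lesssim\sum_{Q\in\calD_m}\ \sum_{\omega\in G/H_Q}\|\phi-\phi_{S(Q,\omega)}\|^p_{\ell^p(S(Q,\omega))}\\
&\lesssim2^{mp}\|\nabla\phi\|_{\ell^p(X)}^p+\sum_{k\ge m}\|\partial_k\phi\|^p_{\ell^p(\Omega_{k,m}\times G)}\\
&\lesssim2^{mp}\|\nabla\phi\|_{\ell^p(X)}^p.
\end{align*}
In the second line we used that the squares $5Q$ have bounded overlap. Finally, $\|\nabla\phi\|_{\ell^p(X)}\lesssim\|\nabla f\|_p$ by \eqref{eq:disc}.
\end{proof}

\begin{proof}[Proof of \eqref{UE} and of Theorem \ref{thm:B}(a), (b)]
For \eqref{UE} we use the classical argument of \cite{CSC}. Let $v(r)=\max(r^2,r^3)$, and let $f\in\Lip_c$ be supported in $\Omega\subset B(x,R)$. We compare $f$ on $\Omega$ with its means over balls of radius $r$. By \eqref{eq:metric} with $p=1$,
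$$\|f\|_1\le Cr\|\nabla f\|_1+C\mu(\Omega)v(r)^{-1}\|f\|_1.$$
Choose $r$ with $v(r)=2C\mu(\Omega)$. Then $\|f\|_1\lesssim r\|\nabla f\|_1$. Applied to $f^2$, this gives $\|f\|_2\lesssim r\|\nabla f\|_2$. Since $v(r)\lesssim v(R)$, we have $r\lesssim R$, and so $(r/R)^3\lesssim v(r)/v(R)\simeq\mu(\Omega)/V(x,R)$. By (K5), \eqref{UE} holds.

Let $1\le p<s$. Jensen's inequality, \eqref{UE} and \eqref{eq:metric} give
\begin{align*}
\|f-e^{-t\Delta}f\|_p^p&\le\iint p_t(x,y)|f(x)-f(y)|^p\,d\mu\,d\mu\\
&\lesssim\sum_{j\ge0}e^{-c4^j}8^j(2^j\sqrt t)^p\|\nabla f\|_p^p\lesssim t^{p/2}\|\nabla f\|_p^p.
\end{align*}
This is (a).

Finally, let $s<2$ and $q>s$. Lemma \ref{lem:block} and cases (1) and (3) of Lemma \ref{lem:local} yield $\|\phi-\phi_S\|_{\ell^q(S)}\lesssim2^m\|\nabla\phi\|_{\ell^q(S^*)}$. By Lemma \ref{lem:balls} and \eqref{eq:disc}, the weak form of $(P_q)$ holds on balls of radius at least $1$. It holds on smaller balls by bounded geometry. So (b) follows from (K1).
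\end{proof}

\section{Failure of the reverse Riesz inequality on the surfaces}

It remains to prove Theorem \ref{thm:B}(c). We write $\eps_k(x,\omega)=(-1)^{\omega_k}$; this function is defined off the circles of colour $k$. We also use the Markov operators
$$R_r=(1+r^2\Delta)^{-1}=r^{-2}\int_0^\infty e^{-t/r^2}e^{-t\Delta}\,dt.$$

\subsection{Crossing the Cantor sets}

The next lemma says that the diffusion does pass through $F_k$, although this set is too thin to matter for the $p$-energy.

\begin{lemma}\label{lem:cross}
Let $k\ge J\geq1$, $\ell=2^{k-J}$ and $h=R_\ell\one_{\{\eps_k=-1\}}$. Let $Q\in\calD_{k-J}$ meet $F_k$, and let $\omega\in G$. Then the mean of $h$ over $\bigcup_{z\in Q}T^0_{(z,\omega)}$ is at least $e^{-C\Lambda_J}$, where $C$ depends only on $M_s$.
\end{lemma}

\begin{proof}
The function $h$ is positive and solves $h+\ell^2\Delta h=\one_{\{\eps_k=-1\}}$, so it is of class $C^1$. By symmetry, $h\circ\tau_j=h$ for $j\ne k$, and $h\circ\tau_k=1-h$. In particular, $h=1/2$ on the circles of colour $k$.

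We use Moser's logarithmic estimate \cite{Mo}. Testing the inequality $h+\ell^2\Delta h\ge0$ against $\chi^2/h$, with $\chi\in\Lip_c$, gives
$$\int\chi^2|\nabla\log h|^2\,d\mu\le2\ell^{-2}\int\chi^2\,d\mu+4\int|\nabla\chi|^2\,d\mu.$$
Since $\ell\ge1$, the integral of $|\nabla\log h|^2$ over a ball of radius comparable to $\ell$ is therefore $\lesssim\ell^{-2}\ell^3=\ell$.

Let $U_\omega=\bigcup_{z\in Q}T^*_{(z,\omega)}$. Consider the $\ell$ sets $U_{\omega+\omega'}$, $\omega'\in G_{k-J}$. They have bounded overlap, and by Lemma \ref{lem:balls} they lie in one such ball. By symmetry, $\log h$ has the same energy on each of them. Hence
$$\int_{U_\omega}|\nabla\log h|^2\,d\mu\lesssim1.$$
Put $\psi(z)=\overline{\log h}(z,\omega)$. By \eqref{eq:disc}, we have $\|\nabla\psi\|_{\ell^2(Q)}\lesssim1$. By \eqref{eq:circle}, we have $|\psi|\lesssim1$ on $Q\cap F_k$. Lemma \ref{lem:trace}, with $p=2$ and $i=k-J$, now gives $|\psi_Q|\lesssim\Lambda_J$. The sets $T_a^0$ all have the same area, so Jensen's inequality finishes the proof.
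\end{proof}

\subsection{Summing independent scales}

\begin{proof}[Proof of Theorem \ref{thm:B}(c)]
Fix $p\in(1,s)$ and an integer $J\ge3$. Implicit constants are independent of $J$.

\medskip
\noindent\textbf{Step 1:} Choice of the scales.

Set
$$\nu=2^{2J+3-N(J)},\qquad n=(J+2)\nu,\qquad\calK=\{(J+2)i-2:\ 1\le i\le\nu\}.$$
Let $P=\{0,\dots,2^n-1\}^2$. For $k\in\calK$, let $F_k'=F_k\cap P$, and let $Y_k\subset P$ be the union of the squares of $\calD_{k-J}$ which meet $F_k'$. Call the coefficient of $2^i$ in a binary expansion the digit of rank $i$. A point $(z_1,z_2)\in P$ belongs to $Y_k$ exactly when:
\begin{itemize}
\item the digit of rank $k$ of $z_1$ is $1$, and its digits of ranks $k-J,\dots,k-1$ vanish;
\item the digits of ranks $k$ and $k+1$ of $z_2$ vanish, and so does its digit of rank $k-j$ for each non-free $j\in\{1,\dots,J\}$.
\end{itemize}
This prescribes $2J+3-N(J)$ digits, with ranks in $[k-J,k+1]$. These intervals are disjoint for distinct $k\in\calK$. So under the uniform probability on $P$, the $\nu$ events $Y_k$ are independent, and each has probability $1/\nu$.

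\medskip
\noindent\textbf{Step 2:} The function $f$.

For $k\in\calK$ and $x\in\Sigma$, let $\rho_k(x)$ be the Euclidean distance from $x$ to $F_k'$. Define
$$\theta_k=\min\big(1,(2-2^{2-k}\rho_k)_+\big),\qquad\beta_k=\min(1,8\rho_k-1).$$
The function $\theta_k$ is supported in $\{\rho_k\le2^{k-1}\}$. This set meets no circle of colour $\ge n$, and the only circles of colour $k$ which it meets are those around $F_k'$, where $\beta_k=0$. Hence
$$f_k(x,\omega)=2^k\,\eps_k(x,\omega)\,\theta_k(x)\beta_k(x)\,\one_{G_n}(\omega)$$
defines an element of $\Lip_c(M_s)$. Let $f=\sum_{k\in\calK}f_k$. On the sheets $\omega\in G_n$,
$$\nabla f=\sum_{k\in\calK}\eps_k\,2^k\beta_k\nabla\theta_k+\sum_{k\in\calK}\eps_k\,2^k\theta_k\nabla\beta_k.$$

The terms of the first sum are uniformly bounded, and are supported over a planar region of area $\lesssim4^n$. The signs $\eps_k$ are orthonormal on $G_n$ and $p<2$. So the $p$-th power of the $L^p$ norm of this sum is $\lesssim\nu^{p/2}8^n$.

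The terms of the second sum are supported on the annuli around the sets $F_k'$, which are disjoint. Since $F_k'$ has $4^n2^{N(k)-2k-3}$ points, the contribution of this sum is $\lesssim8^n\sum_k2^{k(p-2)+N(k)}$. This is $\lesssim8^n$ by \eqref{eq:N}, because $p<s$. We conclude that
\begin{equation}\label{eq:f}
\|\nabla f\|_p\lesssim\nu^{1/2}\,8^{n/p}.
\end{equation}

\medskip
\noindent\textbf{Step 3:} The dual function $g$.

Let $E_k$ be the union of the sets $T^0_a$ over $a\in Y_k\times G_n$. Since $J\ge3$, we have $1/4\le\rho_k\le2^{k-2}$ on $E_k$, and so $f_k=2^k\eps_k$ there. Set $g_k=\eps_k\one_{E_k}$ and $g=\sum_{k\in\calK}g_k$.

Under the uniform probability on $P\times G_n$, the variables $\xi_k=\eps_k\one_{Y_k}$ are independent. Each takes the values $1$ and $-1$ with probability $1/(2\nu)$, and vanishes otherwise. Thus
$$\mathbb E\exp\Big(\pm\sum_{k\in\calK}\xi_k\Big)=\Big(1+\frac{\cosh1-1}\nu\Big)^\nu\le e.$$
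It follows that $\mu(\{|g|>\lambda\})\lesssim e^{-\lambda}8^n$ for $\lambda>0$. Consequently,
\begin{equation}\label{eq:g}
\begin{aligned}
|\langle\Delta^{1/2}f,g\rangle|&\lesssim\|\Delta^{1/2}f\|_{p,\infty}\int_0^\infty\mu(\{|g|>\lambda\})^{1/p'}\,d\lambda\\
&\lesssim8^{n/p'}\|\Delta^{1/2}f\|_{p,\infty}.
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{Step 4:} Lower bound for the pairing, and conclusion.

The isometry $\tau_k$ commutes with $\Delta^{1/2}$. It changes the signs of $f_k$ and $g_k$, and fixes $g_j$ for $j\ne k$. With $E_k^+=E_k\cap\{\eps_k=1\}$, we deduce that
$$\langle\Delta^{1/2}f,g\rangle=\sum_{k\in\calK}\langle\Delta^{1/2}f_k,g_k\rangle=2\sum_{k\in\calK}\int_{E_k^+}\Delta^{1/2}f_k\,d\mu.$$
Since $f_k\in W^{1,2}(M_s)$, the spectral theorem gives
$$\int_{E_k^+}\Delta^{1/2}f_k\,d\mu=\frac2\pi\int_0^\infty\int_{E_k^+}(f_k-R_rf_k)\,d\mu\,\frac{dr}{r^2}.$$
We have $f_k=2^k$ on $E_k^+$, and $2^k-f_k\ge2^k\one_{\{\eps_k=-1\}}$ everywhere. So on $E_k^+$,
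$$f_k-R_rf_k=R_r(2^k-f_k)\ge2^kR_r\one_{\{\eps_k=-1\}}\ge0.$$
We keep only the values $r\in[\ell,2\ell]$, where $\ell=2^{k-J}$. For these, $R_r\ge\frac14R_\ell$ on non-negative functions. By Lemma \ref{lem:cross},
$$\int_{E_k^+}\Delta^{1/2}f_k\,d\mu\gtrsim\frac{2^k}\ell\int_{E_k^+}R_\ell\one_{\{\eps_k=-1\}}\,d\mu\ge2^Je^{-C\Lambda_J}\mu(E_k^+).$$
As $\mu(E_k^+)\simeq8^n/\nu$, summing over $k\in\calK$ gives $\langle\Delta^{1/2}f,g\rangle\gtrsim2^Je^{-C\Lambda_J}8^n$. We combine this with \eqref{eq:f} and \eqref{eq:g}:
$$\frac{\|\Delta^{1/2}f\|_{p,\infty}}{\|\nabla f\|_p}\gtrsim2^J\nu^{-1/2}e^{-C\Lambda_J}\simeq2^{N(J)/2}e^{-C\Lambda_J}.$$
By \eqref{eq:Lambda}, the right-hand side tends to infinity with $J$. So the weak-type inequality fails on $\Lip_c$, and by approximation it fails on $C_c^\infty(M_s)$. In particular, $(RR_p)$ fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P. Auscher and T. Coulhon, \emph{Riesz transform on manifolds and Poincar\'e inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 531--555.

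\bibitem{ACDH} P. Auscher, T. Coulhon, X. T. Duong and S. Hofmann, \emph{Riesz transform on manifolds and heat kernel regularity}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 911--957.

\bibitem{CCFR} L. Chen, T. Coulhon, J. Feneuil and E. Russ, \emph{Riesz transform for $1\le p\le2$ without Gaussian heat kernel bound}, J. Geom. Anal. \textbf{27} (2017), 1489--1514.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{CD} T. Coulhon and X. T. Duong, \emph{Riesz transforms for $1\le p\le2$}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1151--1169.

\bibitem{CD2} T. Coulhon and X. T. Duong, \emph{Riesz transform and related inequalities on noncompact Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{56} (2003), 1728--1751.

\bibitem{CJKS} T. Coulhon, R. Jiang, P. Koskela and A. Sikora, \emph{Gradient estimates for heat kernels and harmonic functions}, J. Funct. Anal. \textbf{278} (2020), 108398.

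\bibitem{CSC} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

\bibitem{DR} B. Devyver and E. Russ, \emph{Reverse inequality for the Riesz transforms on Riemannian manifolds}, arXiv:2209.05083.

\bibitem{Fe} J. Feneuil, \emph{Reverse inequalities for super-Riesz transforms on graphs with a slow diffusion}, arXiv:2606.05475.

\bibitem{G1} A. Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds}, Mat. Sb. \textbf{182} (1991), 55--87.

\bibitem{G2} A. Grigor'yan, \emph{Heat kernel upper bounds on a complete non-compact manifold}, Rev. Mat. Iberoamericana \textbf{10} (1994), 395--452.

\bibitem{HK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.

\bibitem{He1} D. He, \emph{Reverse Riesz inequality on manifolds with ends}, preprint, 2024.

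\bibitem{He2} D. He, \emph{Riesz transform on complete Riemannian manifolds via harmonic annihilation}, arXiv:2612.03371.

\bibitem{HeK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

\bibitem{KZ} S. Keith and X. Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. (2) \textbf{167} (2008), 575--599.

\bibitem{KoZ} P. Koskela and X. Zhong, \emph{Hardy's inequality and the boundary size}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1151--1158.

\bibitem{La} T. J. Laakso, \emph{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality}, Geom. Funct. Anal. \textbf{10} (2000), 111--123.

\bibitem{Le} M. Ledoux, \emph{On improved Sobolev embedding theorems}, Math. Res. Lett. \textbf{10} (2003), 659--669.

\bibitem{Mo} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

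\bibitem{SC} L. Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices (1992), no. 2, 27--38.

\bibitem{Sch} A. Schioppa, \emph{The Poincar\'e inequality does not improve with blow-up}, arXiv:1504.06858.

\bibitem{St} R. S. Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. \textbf{52} (1983), 48--79.

\end{thebibliography}

\end{document}
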